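\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}^2}

\title{Slice obstructions for cables from Donaldson's Theorem C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Aceto, Castro, Miller, Park and Stipsicz, which shows that the $(2,1)$-cables of certain knots, among them the figure eight knot, are not smoothly slice. Earlier proofs use versions of Seiberg--Witten theory that keep track of a covering involution. We replace these by surgery on a single 2-sphere. A slice disk would then produce a closed spin 4-manifold with $b_2=20$ and signature $-16$, which Donaldson's Theorem~C rules out.
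\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
We work in the smooth category, and our 4-manifolds are oriented. For a knot $K\subset S^3$ with meridian $\mu$ and Seifert longitude $\lambda$, the \emph{cable} $K_{p,q}$ is the curve $p\lambda+q\mu$ on the boundary of a tubular neighborhood of $K$. A whole twist along a disk is \emph{positive} if it is right-handed and \emph{negative} if it is left-handed.

If two slice knots differ by whole twists, their slice disks fit together into a 2-sphere in a connected sum of copies of $\CP$ and $\CPb$. Restrictions on surfaces in closed 4-manifolds can therefore obstruct sliceness. Aceto, Castro, Miller, Park and Stipsicz \cite[Theorem~2.3]{ACMPS} applied this principle to cables and obtained the following result, of which we give a simpler proof.

\begin{maintheorem}
Let $D_1,D_2\subset S^3$ be disjoint disks whose algebraic intersection numbers with a knot $K$ are $1$ and $3$. If a whole negative twist along each of them changes $K$ into a slice knot, then $K_{2,1}$ is not slice.
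\end{maintheorem}

The proof in \cite{ACMPS} turns a slice disk for $K_{2,1}$ into a genus-9 surface in the class $(2,6)\in H_2(2\CP;\Z)$, and then quotes Bryan's theorem \cite[Corollary~1.7]{Bryan} that there is no such surface. The difficulty lies in that theorem. The double cover branched along the surface has the intersection form of the $K3$ surface, so even Furuta's $\frac{10}{8}$-theorem \cite{Furuta} does not exclude it. Bryan gains the missing unit by building the covering involution into Furuta's argument, using equivariant $K$-theory for the group $(\mathrm{Pin}(2)\times\Z/4)/(\Z/2)$.

We also pass to a double branched cover, but we branch along a sphere, and afterwards we forget the involution. The cover visibly contains two disjoint spheres of self-intersections $+2$ and $-2$. Tubing them together and surgering the result lowers $b_2^+$ from $3$ to $2$, and this brings us within reach of a much older theorem.

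\begin{theorem}[Donaldson {\cite[Theorem~2]{Don87}}]\label{thm:donaldson}
Let $Y$ be a closed, oriented, smooth 4-manifold such that $H_1(Y;\Z)$ has no 2-torsion. If the intersection form of $Y$ is even and $b_2^+(Y)=2$, then this form is the sum of two hyperbolic planes. In particular, $\sigma(Y)=0$.
\end{theorem}

For simply connected $Y$ this is Theorem~C of \cite{Don86}. It is our only input from gauge theory; otherwise we need just blow-downs and the signature theorem. Readers who prefer Seiberg--Witten theory can substitute the ordinary $\frac{10}{8}$-theorem (see Remark~\ref{rem:moretwists}).

Several ingredients are borrowed. Following the cable through the two twists is the idea of \cite{ACMPS}, who build on Ballinger \cite{Ballinger}. Their introduction also blows up the class $(1,3)$ nine times, in the manner of Kervaire and Milnor \cite{KM}, to show that it contains no sphere. The use of branched covers to study embedded surfaces goes back to Rokhlin \cite{Rokhlin} and Hsiang--Szczarba \cite{HS}, and Step~2 of our proof is their standard computation. Surgering spheres in order to apply a theorem of Donaldson goes back to Kuga \cite{Kuga}, and spheres in homotopy $K3$ surfaces were used to obstruct sliceness by Tsuchiya \cite{Tsuchiya}. What appears to be new is the pair of disjoint spheres in Step~1 and the use made of it in Step~3.

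\section{Obstructing sliceness of cables}\label{sec:slicing}
The motivating example is the figure eight knot $E$. Dai, Kang, Mallick, Park and Stoffregen \cite{DKMPS} first proved that $E_{2,1}$ is not slice, by studying the action of the covering involution on the Heegaard Floer homology of its double branched cover. Besides \cite{ACMPS}, there is a proof by Seiberg--Witten theory for families \cite{KMT}. There are also proofs by real Seiberg--Witten theory \cite{KPT24,FT,KPT25}, which apply to all the knots of Theorem~\ref{thm:main} and yield stronger conclusions. Recently Hakamada \cite{Hakamada} treated the cables $E_{4n,1}$ with Seiberg--Witten Floer spectra and no involution, by showing that certain of their branched covers bound no spin rational homology ball. The double branched cover of $E_{2,1}$, however, bounds a contractible manifold \cite{DKMPS}. The argument below is not affected by this, since it uses the lift of the slice disk as well as the cover.

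\begin{theorem}[\cite{ACMPS}]\label{thm:main}
Let $D_1,D_2\subset S^3$ be disjoint disks whose algebraic intersection numbers with a knot $K$ are $1$ and $3$. If a whole negative twist along each of them changes $K$ into a slice knot, then $K_{2,1}$ is not slice.
\end{theorem}

\begin{proof}[New proof]
Call the resulting slice knot $J$, and assume that $K_{2,1}$ is slice.

\smallskip
\noindent\emph{Step 1: two disjoint spheres in $2\CP\#9\CPb$.}
Let $V$ be a thin tubular neighborhood of $K$, and draw $K_{2,1}$ on a concentric torus in the interior of $V$. In a short segment of $V$ that misses $D_1\cup D_2$, choose nine consecutive meridian disks $D_3,\dots,D_{11}$ of $V$. Twist negatively along $D_1,D_2$ and positively along $D_3,\dots,D_{11}$. A twist of sign $\pm$ along a disk meeting a knot algebraically $a$ times changes framings by $\pm a^2$. So the $0$-framed knot $K$ becomes $J$ with framing $-1-9+9=-1$, and hence $K_{2,1}$ becomes $J_{2,-1}$. This knot is slice: cabling a concordance from $J$ to the unknot gives a concordance from $J_{2,-1}$ to the trivial knot $T(2,-1)$.

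The curves $\partial D_i$ form an unlink. Attach 2-handles to $B^4$ along them, with framing $+1$ for $i\le2$ and $-1$ for $i\ge3$, and close up with a 4-handle. We obtain
\[
M=2\CP\#9\CPb ,
\]
with the standard basis $e_1,\dots,e_{11}$ of $H_2(M;\Z)$ given by the handles. Blowing down the curves $\partial D_i$ performs exactly the twists above. Thus the curve $K_{2,1}$ in the boundary of the 0-handle is a copy of $J_{2,-1}$ in the boundary of the 4-handle. It therefore bounds a disk in each of these two balls, and the disks form a sphere $S\subset M$. Its intersection numbers with the $e_i$ are, up to sign, the linking numbers of $K_{2,1}$ with the $\partial D_i$. With suitable signs for the $e_i$, we get
\[
[S]=2c,\qquad c=(1,3,1,\dots,1).
\]
The class $c$ is primitive and characteristic, and $c^2=1+9-9=1$.

A second sphere $R\subset M$ is formed by the annulus in $\partial V$ between $\partial D_3$ and $\partial D_4$, together with the cores of the two corresponding handles. It misses the curve $K_{2,1}$ and the interiors of the 0- and 4-handles, so $R\cap S=\emptyset$. Since $[R]=\pm e_3\pm e_4$, we have $[R]^2=-2$ and $[R]\not\equiv0 \pmod 2$.

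\smallskip
\noindent\emph{Step 2: the double branched cover.}
Let $\pi\colon X\to M$ be the double cover branched along $S$, and put $\widetilde S=\pi^{-1}(S)$. We claim that
\begin{equation}\label{eq:cover}
X\text{ is spin},\qquad \sigma(X)=-16,\qquad \chi(X)=24,\qquad H_1(X;\Z/2)=0.
\end{equation}
Let $L\to M$ be the complex line bundle with $c_1(L)$ dual to $c$, and let $s$ be a section of $L^{\otimes2}$ that vanishes transversely along $S$ and nowhere else. Then $X$ is cut out transversely in the total space of $L$ by the equation $v\otimes v=s$, so
\[
TX\oplus\pi^*L^{\otimes2}\cong\pi^*(TM\oplus L).
\]
Comparing $w_2$ gives $w_2(X)=\pi^*(w_2(M)+w_2(L))=0$, because $c$ is characteristic. Comparing $p_1$ and using the signature theorem gives $\sigma(X)=2\sigma(M)-2c^2=-16$. Also $\chi(X)=2\chi(M)-\chi(S)=24$.

For the last claim, let $G=\pi_1(M\smallsetminus S)$. Its abelianization has order $2$, since $H_1(M;\Z)=0$ and $[S]$ is twice a primitive class. The index-two subgroup $G_0=\pi_1(X\smallsetminus\widetilde S)$ surjects onto $\pi_1(X)$, so it is enough to show that $\operatorname{Hom}(G_0,\Z/2)=0$. If not, the action of $G/G_0$ on this $\Z/2$-vector space fixes a nonzero element $\varphi$, as any linear involution in characteristic two does. Then $\ker\varphi$ is normal in $G$, and the quotient has order $4$ and hence is abelian. This is impossible, so \eqref{eq:cover} holds.

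\smallskip
\noindent\emph{Step 3: surgery.}
The sphere $\widetilde S$ has self-intersection $\frac12[S]^2=2$. Since $R$ is simply connected and misses the branch locus, it lifts to a sphere $\widetilde R\subset X\smallsetminus\widetilde S$ of self-intersection $-2$. Tube $\widetilde S$ to $\widetilde R$. The result is an embedded sphere $T$ with trivial normal bundle, and we set
\[
Y=\bigl(X\smallsetminus\nu(T)\bigr)\cup_{S^2\times S^1}\bigl(B^3\times S^1\bigr).
\]
Both spin structures on $S^2\times S^1$ extend over $B^3\times S^1$, so $Y$ is spin. The surgery preserves the signature and lowers the Euler characteristic by two, so $\sigma(Y)=-16$ and $\chi(Y)=22$.

Now use $\Z/2$ coefficients. We have $\pi_*[T]=[S]+[R]=[R]\neq0$, so $[T]\ne0$. By Poincar\'e duality, the first map in the exact sequence
\[
H_2(X)\xrightarrow{\ \cdot[T]\ }\Z/2\longrightarrow H_1(X\smallsetminus T)\longrightarrow H_1(X)=0
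\]
is onto. Therefore $H_1(Y)\cong H_1(X\smallsetminus T)=0$.

It follows that $H_1(Y;\Z)$ is finite of odd order and that $b_2(Y)=20$. So $Y$ has an even intersection form with $b_2^+=2$ and $b_2^-=18$, contradicting Theorem~\ref{thm:donaldson}.
\end{proof}

The figure eight knot is unknotted by a pair of twists of the required kind \cite[Figure~1]{ACMPS}, so we recover the original example.

\begin{corollary}[\cite{DKMPS}]
The knot $E_{2,1}$ is not slice.\qed
\end{corollary}

\begin{remark}
It is noted in \cite{ACMPS} that $K_{2,1}$ is not slice in a homotopy 4-ball either. The proof above shows this for every $\Z/2$-homology ball $B$ with boundary $S^3$: use $B$ in place of the 0-handle. The homology of $M$ then changes only by torsion of odd order. Hence $[S]$ is still twice a characteristic class $c$ with $c^2=1$, and the abelianization of $G$ has order twice an odd number, so $G$ still has no quotient of order $4$. Nothing else changes.
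\end{remark}

\begin{remark}\label{rem:moretwists}
Furuta's theorem \cite{Furuta} states that a closed spin 4-manifold with indefinite intersection form satisfies $b_2\ge\frac54|\sigma|+2$. This also excludes $Y$, and it lets us allow more twists. Suppose that $K$ becomes slice after whole negative twists along $n\ge2$ disjoint disks with odd intersection numbers $a_1,\dots,a_n$, and put $N=\sum a_i^2$. If $N\ge 9n-8$, then $K_{2,1}$ is not slice.

To see this, run the proof with $N-1$ meridian disks instead of nine. Then $M=n\CP\#(N-1)\CPb$ and $c=(a_1,\dots,a_n,1,\dots,1)$, so again $c^2=1$. The spin manifold $Y$ has $b_2^+=2n-2$ and $b_2^-=2N-2$, and Furuta's inequality becomes $N\le 9n-12$, a contradiction. This includes the cases $(1,3,\dots,3)$ and $(3,\dots,3)$, which are deduced from Bryan's work in \cite[Remark~2.5]{ACMPS}.
\end{remark}

\section{Spheres versus small genus surfaces in $2\CP$}
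The proof of Theorem~\ref{thm:main} departs from that of \cite{ACMPS} after the twists along $D_1$ and $D_2$, which change $K_{2,1}$ into $J_{2,-19}$, a knot concordant to $T(2,-19)$. There the torus knot is capped off with its genus-9 Seifert surface, while here it is untwisted by nine blow-ups. In both cases the double branched cover has $\chi=24$ and $\sigma=-16$. But recording only the genus and homology class of the first surface discards the fact that all of its genus comes from a torus knot. The blow-ups retain this fact, in the form of the spheres $S$ and $R$.

Accordingly, we have bypassed Bryan's theorem and not reproved it: the argument says nothing about an arbitrary genus-9 surface in the class $(2,6)$. Nor does it show that $K_{2,1}$ has infinite order in the concordance group, as \cite{FT} does. Finally, Theorem~\ref{thm:donaldson} fails for topological manifolds, so the proof gives no information on whether $E_{2,1}$ is topologically slice.

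\end{document}
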